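# Ramsey quantifiers over automatic structures without Büchi automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergsträßer, Ganardi, Lin and Zetzsche determined the complexity of eliminating a Ramsey quantifier from an automatic relation on words or trees. We give short, self-contained proofs of their theorems. For words, one colouring of triples by pairs of states yields six words, from which a clique of the form $u\beta^i\alpha$ can be read off. For trees, we take pointwise limits of runs and compute a greatest fixed point on pairs of states. No automata on infinite words or trees are used.

## 1. The theorem and what is new

A *clique* of a binary relation $S$ is an infinite sequence of pairwise distinct elements $t_1,t_2,\dots$ with $(t_i,t_j)\in S$ for all $i<j$. For a $(k+2)$-ary relation $R$ on finite words or finite ranked trees, put
$$R_c=\{(s,t):(s,t,c)\in R\},\qquad \operatorname{Ram}(R)=\{c: R_c\text{ has a clique}\}.$$
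The case $k=0$ is the *clique problem*. We call $R$ *transitive* if every $R_c$ is transitive, and *co-transitive* if the complement of every $R_c$ is transitive.

We follow the conventions of [1]. The convolution $s\otimes t\otimes\cdots$ overlays its arguments and pads them with $\bot$. An automaton for $R$ accepts exactly the convolutions of the tuples in $R$. The number $k$ is part of the input, automata are given by lists of transitions, and NFAs may have $\varepsilon$-moves. Ranks are written in unary. NTA means nondeterministic tree automaton.

**Theorem 1.**

* **(a)** From an NFA for $R$, an NFA for $\operatorname{Ram}(R)$ can be computed in logarithmic space. In particular, the clique problem over words is in NL.
* **(b)** From an NTA for $R$, an NTA for $\operatorname{Ram}(R)$ can be computed in polynomial time in each of three cases: the automaton is bottom-up deterministic, $R$ is transitive, or $R$ is co-transitive.
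* **(c)** From any NTA, or even an alternating tree automaton, for $R$, an NTA for $\operatorname{Ram}(R)$ can be computed in exponential time.
* **(d)** The clique problem is NL-hard for DFAs, P-hard in each case of (b), and EXP-hard for top-down deterministic tree automata.

This comprises the five theorems on evaluating Ramsey quantifiers in [1, Section 2]. The applications in [1] are reductions to these theorems, and we do not repeat them.

**Previous work.** That Ramsey quantifiers preserve regularity over words is due to Rubin [8]; for decidability over trees see Kartzow [5]. The polynomial bound for transitive relations goes back to To and Libkin [10]. The NL bound follows from the work of Barceló, Hong, Le, Lin and Niskanen [2], who apply Ramsey's theorem to quintuples over the transition monoid.

The simplest proof of the full result known to me is that of [1], which simplifies [2]. It arranges the runs into a "comb of combs" by infinitely many rounds of Ramsey and pigeonhole arguments. For words, it then merges the runs by a further Ramsey argument, encodes the clique as an infinite word, builds a Büchi automaton, and converts that into an NFA. For trees, it uses alternating Büchi tree automata and the Muller–Schupp simulation theorem. The three cases of (b) require three further Büchi constructions.

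**What is new.** The proof below avoids all these steps, and also the transition monoid. Part (a) rests on one short lemma. All of (b) and (c) come from one fixed-point algorithm, whose correctness does not need Ramsey's theorem. Two additions to the statements in [1] come for free:

* The co-transitive case allows parameters; [1] states it only for $k=0$.
* If $R$ has an $n$-state NFA, then so does $\operatorname{Ram}(R)$.

**Borrowed ideas.** Thinning a sequence of words to a comb is standard [6, 10]. Pumping criteria for cliques appear in [2] and, for $\omega$-automatic co-equivalence relations, in [3]. Four ideas come from [1]: the four kinds of run segments, dropping one of them for transitive relations, changing one subtree at a time for co-transitive relations, and the mechanism of the EXP lower bound. No result of these papers is assumed.

Throughout, an automaton for $R$ reads a two-track convolution with $\bot$ on all $k$ parameter tracks.

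## 2. Words

Let $\mathcal A$ be an NFA for $R$ with initial state $q_0$. Write $|c|$ for the length of the convolution of $c$.

**Lemma 2.** We have $c\in\operatorname{Ram}(R)$ if and only if there are states $p,q$, a final state $f$, and words $u,\alpha,\beta$ with $|c|\le|u|$ and $|\alpha|<|\beta|$ such that
$$q_0\xrightarrow{u\otimes u\otimes c}p,\qquad p\xrightarrow{\beta\otimes\beta}p,\qquad p\xrightarrow{\alpha\otimes\beta}q,\qquad q\xrightarrow{\varepsilon\otimes\alpha}f,\qquad q\xrightarrow{\varepsilon\otimes\beta}q .$$

*Proof.* Given these paths, the words $u\beta^i\alpha$ form a clique of $R_c$, since for $i<j$
$$u\beta^i\alpha\otimes u\beta^j\alpha\otimes c=(u\otimes u\otimes c)\,(\beta\otimes\beta)^i\,(\alpha\otimes\beta)\,(\varepsilon\otimes\beta)^{j-i-1}\,(\varepsilon\otimes\alpha).$$

Conversely, take a clique of $R_c$. Select a subsequence $w_1,w_2,\dots$ and numbers $n_1,n_2,\dots$ as follows. Choose $n_i$ larger than $|c|,|w_1|,\dots,|w_{i-1}|$. Infinitely many of the remaining words share a prefix of length $n_i$. Keep only these, and let $w_i$ be the first. Thus
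$$n_i\le|w_i|<n_{i+1},\qquad\text{and } w_i,w_{i+1},\dots\text{ have the same prefix of length }n_i. \tag{1}$$

For $i<j$ fix an accepting run $\rho_{ij}$ on $w_i\otimes w_j\otimes c$, and let $\rho_{ij}(n)$ be its state just after the $n$th letter. Colour each triple $i<j<l$ by the pair of states
$$\bigl(\rho_{jl}(n_i),\ \rho_{il}(n_j)\bigr).$$
By Ramsey's theorem [7], there are six indices all of whose triples have the same colour $(p,q)$. Renumber them $1,\dots,6$; this preserves (1).

Let $u$ and $u\beta$ be the prefixes of $w_5$ of lengths $n_2$ and $n_4$, and write $w_3=u\alpha$. By (1), $|\alpha|<|\beta|$. Both $w_1$ and $c$ end before position $n_2$. The five paths are now segments of the chosen runs:

| path | run | positions | triples used |
|---|---|---|---|
| $q_0\to p$ on $u\otimes u\otimes c$ | $\rho_{56}$ | start to $n_2$ | $256$ |
| $p\to p$ on $\beta\otimes\beta$ | $\rho_{56}$ | $n_2$ to $n_4$ | $256,\ 456$ |
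| $p\to q$ on $\alpha\otimes\beta$ | $\rho_{35}$ | $n_2$ to $n_4$ | $235,\ 345$ |
| $q\to f$ on $\varepsilon\otimes\alpha$ | $\rho_{13}$ | $n_2$ to end | $123$ |
| $q\to q$ on $\varepsilon\otimes\beta$ | $\rho_{15}$ | $n_2$ to $n_4$ | $125,\ 145$ |

∎

**Proof of Theorem 1(a).** The new NFA has two phases.

The first phase reads $c$ and guesses $u$. It has the states and $\varepsilon$-moves of $\mathcal A$. Each transition of $\mathcal A$ labelled $(a,a,d)$ with $a\ne\bot$ becomes a transition labelled $d$, or an $\varepsilon$-move if all entries of $d$ are $\bot$.

From any state $p$, the NFA may guess $q$ and enter the second phase, which has only $\varepsilon$-moves. It guesses $\alpha\otimes\beta$ letter by letter and follows the other four paths of Lemma 2 with four copies of $\mathcal A$, started in $p,p,q,q$. The copies take $\varepsilon$-moves independently, and the third stops reading when $\alpha$ ends. The NFA accepts if $|\alpha|<|\beta|$ and the copies are in $p,q,f,q$ for some final $f$.

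Padding need not be checked on $c$, because the first, third and fourth paths of the lemma concatenate to an accepting path of $\mathcal A$. So Lemma 2 gives correctness.

A state consists of at most six states of $\mathcal A$ and $O(1)$ bits, and a move involves at most four transitions of $\mathcal A$. Hence the NFA can be written out in logarithmic space. For $k=0$, the clique problem is reachability in this NFA. ∎

*Remark.* Delete the second phase, and make $p$ final if that phase can accept from $p$. In polynomial time, this gives an NFA for $\operatorname{Ram}(R)$ on the state set of $\mathcal A$.

## 3. Trees

Over trees, $\beta$ may have many holes, and different holes may need different pairs $(p,q)$. We therefore replace the single pair of Lemma 2 by a set of pairs.

### 3.1 The algorithm

Let $r$ be the maximal rank in the alphabet $\Sigma$. Nodes are words over $\{1,\dots,r\}$. Trees and runs take the value $\bot$ at nodes outside their domain. We write $t|_v$ for the subtree at $v$, and $\varepsilon$ for the empty tree.

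Let $\mathcal A$ be an NTA for $R$ with state set $Q$. A *run* labels the nodes of a tree with states so that each node and its children form a transition. It is *accepting* if its root state is accepting. Write $p\vdash t$ if some run on $t$ has root state $p$. In this section, "deterministic" means bottom-up deterministic, so that each finite tree has at most one run.

A *context over* $X\subseteq Q^2$ is a finite tree in which one or more leaves, the *holes*, carry labels from $X$ instead of $\Sigma$. For a convolution $K$ with holes, write $p\vdash_1K$ if there is a run with root state $p$ that assigns to every hole the first component of its label. No transition is required at a hole. Define $\vdash_2$ in the same way with second components.

A *tile for $(p,q)$ over $X$* consists of a finite tree $\alpha$ and a context $\beta$ over $X$ whose holes lie outside the domain of $\alpha$, such that
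$$\text{(T1) } p\vdash_1\beta\otimes\beta,\qquad \text{(T2) } p\vdash_2\alpha\otimes\beta,\qquad \text{(T3) } q\vdash\varepsilon\otimes\alpha,\qquad \text{(T4) } q\vdash_2\varepsilon\otimes\beta .$$
A set $X$ is *closed* if each of its elements has a tile over $X$.

A *start for $c$ over $X$* is a context $\gamma$ over $X$, with holes outside the domain of $c$, such that $f\vdash_1\gamma\otimes\gamma\otimes c$ for some accepting state $f$. Call $c$ *certified* if it has a start over a closed set.

Omitting (T4) gives the notions *weak tile*, *weakly closed* and *weakly certified*.

**Lemma 3.** NTAs for the certified tuples and for the weakly certified tuples can be computed in polynomial time.

*Proof.* Unions of closed sets are closed, so there is a largest closed set $X^*$. Compute it by starting from $X=Q^2$ and repeatedly deleting a pair that has no tile over the current $X$.

The existence of a tile is the nonemptiness problem for an NTA that reads $\alpha\otimes\beta$ and runs four copies of $\mathcal A$, the third only on the nodes of $\alpha$. At a hole it compares their states with the label. With $O(1)$ further bits it checks the padding and guesses a path to one hole. A transition away from the holes is specified by at most four transitions of $\mathcal A$, a child number and $O(1)$ bits. So this NTA has polynomial size.

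Similarly, one copy of $\mathcal A$ and one bit suffice to recognise the convolutions $\gamma\otimes c$ where $\gamma$ is a start for $c$ over $X^*$. Here the padding is automatically correct, since (T2) and (T3) let us complete the run below the holes to an accepting run of $\mathcal A$. Now project away $\gamma$, or test emptiness if $k=0$. Both are standard polynomial-time operations [4].

For the weak version, omit the fourth copy. ∎

### 3.2 From tiles to cliques

**Lemma 4.** If $c$ is certified, then $R_c$ has a clique. The same holds if $c$ is weakly certified and $R_c$ is transitive.

*Proof.* Let $\gamma$ be a start over a closed set $X$, and fix a tile $(\alpha_x,\beta_x)$ for each $x\in X$. Define trees by
$$s^x_0=\alpha_x,\qquad s^x_{i+1}=\beta_x\langle i\rangle,$$
where $K\langle i\rangle$ denotes the context $K$ with each hole labelled $y$ replaced by $s^y_i$. For all $x=(p,q)\in X$,
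$$q\vdash\varepsilon\otimes s^x_j\quad(j\ge0),\qquad\qquad p\vdash s^x_i\otimes s^x_j\quad(0\le i<j). \tag{2}$$
The first claim follows by induction on $j$ from (T3) and (T4). The second follows for $i=0$ from the first and (T2), and then by induction on $i$ from (T1).

Hence $(\gamma\langle i\rangle,\gamma\langle j\rangle)\in R_c$ for all $i<j$. Each $\beta_x$ has a hole strictly below its root, so $\gamma\langle i\rangle$ has height at least $i$. A subsequence is therefore a clique.

For $j=i+1$, the second claim needs the first only with index $0$, so it does not use (T4). Weak tiles thus give $(\gamma\langle i\rangle,\gamma\langle i+1\rangle)\in R_c$ for all $i$, which suffices when $R_c$ is transitive. ∎

### 3.3 From cliques to tiles

A sequence of trees or runs *converges* if its value at each node is eventually constant. We use the usual diagonal argument: given countably many sequences with values in a finite set, there is an infinite set of indices along which each is eventually constant. Call a clique *thin* if it converges to a tree with exactly one infinite branch.

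**Lemma 5.** If $R_c$ has a clique, then $c$ is weakly certified. If moreover $\mathcal A$ is deterministic or the clique is thin, then $c$ is certified.

*Proof.* Let $(t_i)$ be the clique, and fix accepting runs $\rho_{ij}$ on $t_i\otimes t_j\otimes c$. Applying the diagonal argument twice, pass to a subsequence for which the limits
$$t=\lim_j t_j,\qquad \rho_i=\lim_j\rho_{ij}\ \ (\text{for every } i),\qquad \rho=\lim_i\rho_i$$
exist. Being a run is a local condition. So $\rho_i$ is an accepting run on $t_i\otimes t\otimes c$, and $\rho$ is one on $t\otimes t\otimes c$.

Call a node $v$ *live* if $t|_v$ is infinite. The root is live, since otherwise $t_j=t$ for all large $j$. Every live node has a live child.

*Merging.* Under either additional hypothesis we can ensure:

> **(M)** For all $h<i$ there are arbitrarily large $n$ such that $\rho_h$ and $\rho_i$ agree on all live nodes of depth $n$.

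Suppose $\mathcal A$ is deterministic, and let $w$ lie outside $c$, $t_h$ and $t_i$. Below $w$, the runs $\rho_{hj}$ and $\rho_{ij}$ read the same tree $\varepsilon\otimes t_j|_w$, so they agree at $w$. Hence $\rho_h(w)=\rho_i(w)$.

Suppose the clique is thin, so that there is just one live node $v_n$ of each depth $n$. Choose an infinite set of depths along which every sequence $n\mapsto\rho_h(v_n)$ is eventually constant. Infinitely many $h$ give the same constant, and we keep only those indices.

*Tiles.* Put
$$X=\{(\rho(v),\rho_h(v)) : h\ge1,\ v\text{ is live and lies outside } c \text{ and } t_h\}.$$
Consider an element $(p,q)=(\rho(v),\rho_h(v))$. Choose $i>h$ so large that
$$t_i(v)=t(v),\qquad \rho_i(v)=p,\qquad \rho_{hi}(v)=q .$$
Then choose $n$ greater than the height of $t_i$, and as in (M) if (M) holds.

Let $\alpha=t_i|_v$. Obtain $\beta$ from $t|_v$ by replacing the subtree at each live node $w$ of depth $n$ in $t$ by a hole labelled $(\rho(w),\rho_i(w))$. These labels belong to $X$. The subtrees at the other nodes of depth $n$ are finite, so $\beta$ is finite. It has at least one hole, and its holes lie outside $\alpha$.

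Below $v$, both $c$ and $t_h$ are empty. So $\rho$ witnesses (T1), $\rho_i$ witnesses (T2), and $\rho_{hi}$ witnesses (T3). Under (M), $\rho_h$ witnesses (T4). Thus $X$ is weakly closed, and closed under (M).

*Start.* Cut $t$ itself in the same way, at a depth greater than the heights of $c$ and $t_1$, with hole labels $(\rho(w),\rho_1(w))$. The run $\rho$ shows that the result is a start for $c$ over $X$. ∎

### 3.4 Co-transitive relations

**Lemma 6.** If a co-transitive tree-regular binary relation $S$ has a clique, then it has a thin clique.

*Proof.* Take a deterministic automaton for $S$; its size is irrelevant. Lemma 5 gives a start $\gamma$ over a closed set $X$. We use the notation from the proof of Lemma 4. Call a context $K$ over $X$ *good* if $(K\langle0\rangle,K\langle1\rangle)\in S$. Then $\gamma$ is good. We need two observations.

(i) *A good context can be made into a good one-hole context by filling every other hole, labelled $y$ say, with $s^y_0$ or $s^y_1$.* Indeed, pass from $K\langle0\rangle$ to $K\langle1\rangle$ by changing one hole at a time. As the complement of $S$ is transitive, one of these steps lies in $S$.

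(ii) *If $C$ is good with a single hole, labelled $x=(p,q)$, and $p\vdash s\otimes s'$, then $(C[s],C[s'])\in S$.* Indeed, by (2) and determinism, the accepting run on $C\langle0\rangle\otimes C\langle1\rangle$ has state $p$ at the hole. Taking $s=s^x_1$ and $s'=s^x_2$ shows in particular that $C[\beta_x]$ is good.

Apply (i) to $\gamma$ to obtain $C_1$. Given $C_i$ with hole label $x_i=(p_i,q_i)$, apply (i) to $C_i[\beta_{x_i}]$ to obtain $C_{i+1}$. Put $t_i=C_i[\alpha_{x_i}]$.

For $i\le j$ write $t_j=C_i[u_{ij}]$. Then $u_{jj}=\alpha_{x_j}$. For $i<j$, the tree $u_{ij}$ is $\beta_{x_i}$ with one hole labelled $x_{i+1}$ filled by $u_{i+1,j}$ and the remaining holes filled as in (i). Downward induction on $i$, using (T3), (T4) and (2), gives $q_i\vdash\varepsilon\otimes u_{ij}$. Then (T2) gives $p_i\vdash\alpha_{x_i}\otimes u_{ij}$ for $i<j$, and (ii) gives $(t_i,t_j)\in S$.

The hole of $C_{i+1}$ is a node of every $t_j$ with $j>i$, but not of $t_i$. So the $t_i$ are distinct. They converge to a tree whose only infinite branch passes through the holes of the $C_i$. ∎

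### 3.5 Proof of Theorem 1(b) and (c)

If $\mathcal A$ is deterministic, then $\operatorname{Ram}(R)$ is the set of certified tuples, by Lemmas 4 and 5. The same holds if $R$ is co-transitive, since Lemma 6 applies to each $R_c$. If $R$ is transitive, then $\operatorname{Ram}(R)$ is the set of weakly certified tuples. Lemma 3 now gives (b).

For (c), apply the subset construction to an alternating automaton with $n$ states: assign to each finite tree the set of states from which it is accepted [4]. This gives a bottom-up deterministic automaton with $2^n$ states and at most $2^{nr}$ transitions per letter, computable in exponential time. Now apply (b). ∎

## 4. Lower bounds: proof of Theorem 1(d)

**NL and P.** Nonemptiness is NL-hard for DFAs and P-hard for bottom-up deterministic tree automata (see [4]). Given such an automaton for a language $L$, take a fresh unary letter $g$, and let $R$ consist of all pairs $(s,g^m(t))$ with $s$ arbitrary, $m\ge1$ and $t\in L$. This relation is both transitive and co-transitive, and it has a clique exactly when $L\neq\emptyset$. An automaton of the same kind for $R$ is computable in logarithmic space.

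**EXP.** It is EXP-hard to decide whether the languages $L_1,\dots,L_m$ of given top-down deterministic tree automata have a common element [9]. By repeating languages, assume $m=2^\ell\ge2$, and list $\{1,2\}^\ell$ as $w_1,\dots,w_m$. Add a fresh binary letter $g$. An *exit* of a tree is a node not labelled $g$ all of whose proper ancestors are labelled $g$. Define $R$ by:

> $(s,t)\in R$ if every exit $e$ of $t$ has a prefix $vw_i$, where $v$ is an exit of $s$ and $t|_e\in L_i$.

The exits of $s$ are pairwise incomparable, so $e$ determines $v$ and $i$. A top-down deterministic automaton for $R$ records the first $\ell$ directions after an exit of $s$, and starts the corresponding automaton at each exit of $t$. It is computable in logarithmic space.

If $z\in\bigcap_iL_i$, then the complete binary $g$-trees of depths $\ell,2\ell,3\ell,\dots$, with $z$ at every exit, form a clique.

Conversely, let $(t_i)$ be a clique and let $v_1$ be an exit of $t_1$. For $i=1,\dots,m$, let $v_{i+1}$ be the exit of $t_{i+1}$ on the branch $v_iw_i111\cdots$. Since $(t_i,t_{i+1})\in R$, this exit extends $v_iw_i$. So $v_{m+1}$ extends every $v_iw_i$. Since $(t_i,t_{m+1})\in R$ for all $i\le m$, the subtree of $t_{m+1}$ at $v_{m+1}$ lies in every $L_i$. ∎
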